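\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sd}{sd}

\title{Convergence and non-convergence of flat flows for\\ volume-preserving mean curvature flow with contact angle}
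\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether a droplet moving on a plane by volume-preserving mean curvature flow, with Young's angle and with or without gravity, comes to rest. On a homogeneous substrate in $\R^{d+1}$, $d\ge2$, every flat flow has a unique limit and approaches it at an explicit rate, even when the limit consists of touching drops. This follows from a linear stability estimate for Wente's symmetry theorem and a \L ojasiewicz inequality, both of which allow bubbling and need no regularity bounds. On a slightly heterogeneous periodic substrate the answer depends on the regularity of the substrate. If it is analytic, every droplet of low energy converges. If it is only smooth, a droplet can slide to infinity.
\end{abstract}

\noindent\textbf{MSC codes.} 35B40, 49Q20, 53A10, 53E10, 76B45.

\section{Introduction}\label{sec:intro}
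In this paper $d\ge2$, $\Omega:=\R^d\times(0,\infty)$, and $g(x):=Gx_{d+1}$ with a constant $G\ge0$. The adhesion coefficient $\beta:\partial\Omega\to[-1+2\kappa,1-2\kappa]$, where $\kappa\in(0,\frac12]$, is smooth with bounded derivatives. We consider sets $E_t\subset\Omega$ that move by
\begin{equation}\label{eq:flow}
\begin{cases}
v=-H-g+\lambda(t)&\text{on }\partial E_t\cap\Omega,\\
\nu\cdot(-e_{d+1})=\beta&\text{on the contact line.}
\end{cases}
\end{equation}
Here $\nu$ is the outer normal, $v$ the normal speed, $H$ the sum of the principal curvatures (positive for balls), and $\lambda(t)$ keeps the volume constant. The second line is Young's law.

The system \eqref{eq:flow} is the gradient flow of the Gauss free energy. Droplets may split and merge, so one works with flat flows, the limits of the scheme of \cite{ATW93,LS95}. The scheme was adapted to the volume constraint in \cite{MSS16} and to the contact angle in \cite{BK18}. Jang \cite{J25} constructed flat flows for \eqref{eq:flow} with $G=0$ and listed their large-time behavior as a question. For constant $\beta$, Jia and Zhang \cite{JZ25} had asked whether they converge to a finite union of spherical caps and balls. The expected limits come from Wente's theorem \cite{W80}: smooth embedded equilibria on a homogeneous plane are rotationally symmetric.

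\medskip
Most previous work concerns the flow without substrate and gravity. Its critical points of finite perimeter are unions of equal balls \cite{DM19}, and convergence is known for the scheme with a fixed time step \cite{MPS22} and for a diffuse version \cite{BMR24}. For flat flows in $\R^2$ and $\R^3$, Julin and Niinikoski \cite{JN23} proved convergence up to time-dependent translations of the components, and conjectured that the translations are unnecessary. This was proved in the plane in \cite{JMPS23}, and in $\R^3$ in \cite{JMOS24} under the assumption that the balls stay apart. Eventual smoothness was then obtained in \cite{AJJ26}. Tangent balls do occur as limits \cite{FJM22}.

The quantitative Alexandrov theorems of \cite{JN23,JZ25} control the curvature in $L^d$, while the flow controls it in $L^2$. They rest on the Heintze--Karcher inequality in the form of \cite{MR91}, which is not sharp for a drop under gravity. Wente's moving planes do handle gravity, but they require a regularity that is not available along a flat flow.

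\medskip
We prove three results. For constant $\beta$, every flat flow converges to a fixed union of drops, with a rate (Theorem \ref{thm:main}). The case $G=0$ answers the question of \cite{JZ25}. The reason is a quantitative form of Wente's theorem with bubbling (Theorem \ref{thm:static}). For periodic $\beta$ close to a constant, droplets of low energy converge if $\beta$ is analytic, and need not converge if $\beta$ is smooth (Theorem \ref{thm:hetero}). In our example the shape relaxes to that of an equilibrium while the position diverges. Thus convergence is false in the generality of \cite{J25}, and it does not follow from a classification of the limiting shapes.

Two difficulties arise. Almost critical droplets could lose area in the limit through collapsing sheets, and touching drops can be joined by thin necks that pull on them. We treat both by following a ray inside the liquid until it first meets the surface. The resulting \emph{exit function} is a supersolution of the mean curvature equation, with a nonnegative defect measure. Horizontal rays give an inequality that is sharp for every sessile drop, and this identifies the limits. Rays from the center of each drop show that all the surface hidden from that center exerts a force of one sign. Finitely many drops cannot balance such forces, and convexity then shows that the hidden area is superlinearly small.

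Several ingredients have precedents. The horizontal inequality is an infinitesimal version of Brock's continuous Steiner symmetrization \cite{B95}, which was applied to steady states of gradient flows in \cite{CHVY19}. Height functions of varifolds were treated as supersolutions by Sch\"atzle \cite{S04}. Convolution kernels adapted to a boundary condition are familiar from viscosity theory \cite{B99}, and our truncation estimates follow those for measure data \cite{BG89}. The passage from a gradient inequality to convergence is due to \L ojasiewicz \cite{L65} and Simon \cite{S83}, and for flat flows to \cite{JMPS23}. Flat winding valleys are a classical source of non-convergence, see for instance \cite{T97}.

We do not treat $d=1$. A catenoidal neck of radius $\ep$ has force of order $\ep^{d-1}$ and, for $d\ge3$, energy of order $\ep^d$. This suggests that the exponent in Theorem \ref{thm:static} is optimal, but we do not prove it. Heterogeneous substrates at high energy also remain open.

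\medskip
Section \ref{sec:prelim} contains the definitions and the main results. Section \ref{sec:properties} collects properties of drops and of the scheme, and derives Theorems \ref{thm:main} and \ref{thm:static} from Propositions \ref{prop:compact} and \ref{prop:local}. Exit functions are studied in Section \ref{sec:exit}, and the two propositions are proved in Sections \ref{sec:compact} and \ref{sec:local}. Section \ref{sec:hetero} proves Theorem \ref{thm:hetero}.

The letters $C,c$ stand for positive constants whose values may change. Subsequences are not relabeled, and integrals are taken with respect to the natural Hausdorff measure.

\section{Preliminaries and main results}\label{sec:prelim}
We write $x=(x',x_{d+1})$ and identify $\partial\Omega$, the \emph{wall}, with $\R^d$. A vector field $X=(X',X_{d+1})$ is \emph{admissible} if $X_{d+1}=0$ on $\partial\Omega$. For a unit vector $\nu$ we put $\dv_\nu X:=\dv X-\nu\cdot DX\,\nu$. For $E\subset\Omega$ of finite perimeter, $\Tr E$ is its trace on $\partial\Omega$, and
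\[
C_\beta(E):=P(E,\Omega)+\int_{\Tr E}\beta=\int_{\partial^*E\cap\Omega}\big(1+\beta(x')\nu_{d+1}\big),\qquad \cF(E):=C_\beta(E)+\int_Eg .
\]
One has $\kappa P(E)\le C_\beta(E)\le P(E)$ \cite[Proposition 3.2]{BK18}. Let $\sd_F$ be the signed distance from $F$, negative inside. We fix $m_0>0$ and set
\[
\cF^h(E,F):=\cF(E)+\frac1h\int_{E\Delta F}|\sd_F|+\frac1{\sqrt h}\big||E|-m_0\big|.
\]

\begin{defn}
Let $E_0\subset\Omega$ be bounded, of finite perimeter and of volume $m_0$. An approximate flat flow is given by $E^h_0=E_0$, a minimizer $E^h_{kh}\subset\Omega$ of $\cF^h(\cdot,E^h_{(k-1)h})$ for each $k\ge1$, and $E^h_t:=E^h_{\lfloor t/h\rfloor h}$. A flat flow is a family $\{E_t\}_{t\ge0}$ such that, along a sequence $h\to0$, $E^h_t\to E_t$ in $L^1$ for every $t$.
\end{defn}

For $G=0$ this is the definition of \cite{J25}. The steps of the scheme belong to the following class.

\begin{defn}
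A bounded open set $E\subset\Omega$, with free boundary $M:=\overline{\partial E\cap\Omega}$, is a regular droplet if $\sup_{x,r}r^{-d}\cH^d(M\cap B_r(x))<\infty$ and there is a compact set $Z\subset M$ with $\cH^{d-1}(Z)=0$ such that $M\setminus Z$ is a $C^2$ hypersurface with boundary $\Gamma:=(M\setminus Z)\cap\partial\Omega$, has $E$ on one side, has bounded mean curvature, and satisfies Young's law on $\Gamma$. Its deficit is
\[
\delta(E,\lambda):=\|H+g-\lambda\|_{L^2(M)},\qquad\lambda\in\R.
\]
\end{defn}

No estimate below depends on the bounds in this definition.

Let $\beta$ be a constant $\beta_0$. A \emph{sessile drop} with multiplier $\lambda$ is a bounded convex domain that wets the wall, is rotationally symmetric about a vertical axis, and has a smooth free boundary satisfying $H+g=\lambda$ and Young's law. A \emph{drop} is a sessile drop or, if $G=0$, a ball of radius $d/\lambda$. The energy of a ball is its perimeter. A \emph{configuration} is a finite union of disjoint drops in $\Omega$ with the same multiplier. Its \emph{contact points} are the points where two drops touch or a ball touches the wall. It is \emph{separated} if it has none.

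Let $\cC$ be the set of energies of the configurations of volume $m_0$. By Lemma \ref{lem:drops} and the isoperimetric inequality, $\cC$ has finitely many elements below any level. Its least element $F_0$ is attained only by the translates of one sessile drop $D$, whose axis we place through the origin (Remark \ref{rmk:min}). Put $F_1:=\inf(\cC\setminus\{F_0\})>F_0$.

\begin{theorem}[Convergence on a homogeneous substrate]\label{thm:main}
Let $\beta$ be constant. For every flat flow $\{E_t\}$ there is a configuration $E_\infty$ of volume $m_0$ such that $\cF(E_t)\to\cF(E_\infty)$ and, for $t\ge1$,
\[
|E_t\Delta E_\infty|\le Ct^{-\frac1{d-2}}\quad\text{if }d\ge3,\qquad |E_t\Delta E_\infty|\le C_kt^{-k}\ \text{ for every }k\quad\text{if }d=2.
\]
If $E_\infty$ is separated, then $|E_t\Delta E_\infty|\le C\ee^{-ct}$. The constants depend on the flow.
\end{theorem}

For $G>0$ the limit consists of congruent sessile drops. For $G=0$ it consists of spherical caps and balls of one radius.

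\begin{theorem}[Quantitative Wente theorem]\label{thm:static}
Let $\beta$ be constant and $K>0$. Let $p=\frac d{d-1}$ if $d\ge3$, and let $p\in(1,2)$ if $d=2$. There is $C=C(d,\beta,G,m_0,K,p)$ with the following property. If $E$ is a regular droplet with
\begin{equation}\label{eq:class}
|E|=m_0,\qquad\cF(E)\le K,\qquad\sup\nolimits_Eg\le K,
\end{equation}
and $\lambda\in\R$, then there are finitely many drops $D_i$, with a common multiplier and total volume $m_0$, such that
\begin{equation}\label{eq:static}
\Big\|\chi_E-\sum_i\chi_{D_i}\Big\|_{L^1(\R^{d+1})}\le C\delta(E,\lambda),\qquad\Big|\cF(E)-\sum_i\cF(D_i)\Big|\le C\delta(E,\lambda)^p .
\end{equation}
\end{theorem}

The drops $D_i$ may overlap or protrude from $\Omega$, to the extent allowed by the first inequality.

\begin{theorem}[Heterogeneous substrates]\label{thm:hetero}
Let $D,F_0,F_1$ correspond to a constant $\beta_0\in(-1,1)$, and let $K_0\in(F_0,F_1)$.
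\begin{itemize}
\item[(i)] There is $\ep_0>0$ such that, if $\beta$ is periodic and real analytic with $\|\beta-\beta_0\|_{C^4}\le\ep_0$, then every flat flow with $\cF(E_0)\le K_0$ converges in $L^1$, at an algebraic rate, to a smooth stationary solution of \eqref{eq:flow}.
\item[(ii)] There is a periodic function $b\in C^\infty(\R^d)$ with the following property. For $\beta=\beta_0+\ep b$ and every small $\ep>0$, there is a smooth droplet $E_0$ with $\cF(E_0)\le K_0$ such that every flat flow starting from $E_0$ satisfies
\[
|E_t\Delta(D+a(t))|\to0\quad\text{and}\quad|a(t)|\to\infty\qquad\text{as }t\to\infty
\]
for some curve $a(t)\in\partial\Omega$.
\end{itemize}
\end{theorem}

\section{Properties of drops and of approximate flat flows}\label{sec:properties}
\subsection{Sessile drops}
A \emph{Jacobi field} of a drop is a solution of the linearization of $H+g=\lambda$ and of Young's law, with $\lambda$ fixed. The Jacobi fields of a ball are the normal components of translations. For $d=2$, compare the next lemma with \cite[Chapter 3]{F86} and \cite{Y26}.

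\begin{lemma}\label{lem:drops}
Let $\beta\equiv\beta_0$. The multipliers of sessile drops form an open interval. For each such $\lambda$ the sessile drop $D_\lambda$ is unique up to horizontal translations, has positive principal curvatures, depends smoothly on $\lambda$, and satisfies $\frac{d}{d\lambda}|D_\lambda|<0$. Its Jacobi fields are the normal components of horizontal translations.
\end{lemma}
\begin{proof}
For $G=0$ the drops are spherical caps, and only the last claim needs proof. Let $G>0$. Write $r$ for the distance to the axis, $\nu_{d+1}=\cos\psi$, and $\cos\theta=-\beta_0$. Near the apex the equation reads $r^{d-1}\sin\psi=\int_0^r\rho^{d-1}H\,d\rho$. By contraction it has a unique solution for each apex curvature $H_0>0$, smooth in $(r,H_0)$. Let $I$ be the volume above the current level, divided by the volume of the unit ball of $\R^d$. With $k:=H-(d-1)\sin\psi/r$ and $\psi$ as the parameter,
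\begin{equation}\label{eq:ode}
r'=\frac{\cos\psi}k,\quad H'=\frac{G\sin\psi}k,\quad I'=\frac{r^d\sin\psi}k,\qquad GI=r^dH-d\,r^{d-1}\sin\psi .
\end{equation}
Since $I>0$, we have $k>H/d>\sin\psi/r>0$. So the solution continues up to $\psi=\theta$ and defines a drop with $\lambda=H(\theta)$.

Let a dot denote $\partial/\partial H_0$ at fixed $\psi$. Then
\[
G\dot I=r^d\dot H+d\,r^{d-1}k\dot r,\qquad\dot k=\dot H+(d-1)\frac{\sin\psi}{r^2}\dot r .
\]
For small $\psi$ we have $\dot H>0>\dot I$, because $H\sim H_0$ and $I\sim c_dH_0^{-d-1}\psi^{d+2}$. Consider a first $\psi$ where one of these inequalities fails. They cannot both fail, by uniqueness for the linear system for $(\dot r,\dot H)$. Hence $\dot r<0$ there. If $\dot H=0$, then $\dot k<0$ and $\dot H'>0$. If $\dot I=0$, then
\[
\dot I'=\frac{r^{d-1}\sin\psi}{k^2}\Big(2dk-(d-1)\frac{\sin\psi}r\Big)\dot r<0 .
\]
Both are impossible at a first zero. So $\dot H>0>\dot I$ at $\psi=\theta$, which proves all claims but the last.

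Expand a Jacobi field in spherical harmonics about the axis. In degree zero, the regular solutions of the linearized equation are spanned by the variation of $H_0$ at fixed $\lambda$. It changes the angle at the wall at the rate $-\dot H/H'\ne0$, so it violates Young's law. For $G=0$ the same holds for the vertical translation. In degree one, $\sin\psi$ is a positive solution that satisfies the boundary condition. Let $\phi$ be the profile of a Jacobi field of degree $l\ge1$. Multiplying its equation by $\phi$ and integrating along the meridian gives
\[
\int\Big(\sin^2\psi\,\Big|\nabla\frac{\phi}{\sin\psi}\Big|^2+\big(l(l+d-2)-(d-1)\big)\frac{\phi^2}{r^2}\Big)r^{d-1}=0 .
\]
Thus $\phi=0$ for $l\ge2$, and $\phi$ is a multiple of $\sin\psi$ for $l=1$.
\end{proof}

On a heterogeneous substrate we hold a drop in place by a horizontal force. Let $\lambda_0$ be the multiplier of $D$.

\begin{lemma}\label{lem:tilted}
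Let $\|\beta-\beta_0\|_{C^4}$ be small. For every $a\in\partial\Omega$ there is a unique triple $(D^a,\lambda^a,\xi^a)$ near $(D+a,\lambda_0,0)$, with $D^a$ a $C^{2,1/2}$ radial graph about $a$, such that Young's law holds and
\[
H+g=\lambda^a+\xi^a\cdot(x'-a),\qquad|D^a|=m_0,\qquad\int_{D^a}(x'-a)=0 .
\]
Its distance from $(D+a,\lambda_0,0)$ is at most $C\|\beta-\beta_0\|_{C^2(\Tr D+a)}$. The function $\Psi(a):=\cF(D^a)$ is real analytic if $\beta$ is, and
\begin{equation}\label{eq:force}
\nabla\Psi(a)=m_0\xi^a=\int_{\Tr D^a}\nabla\beta .
\end{equation}
\end{lemma}
\begin{proof}
The linearization at $(D,\lambda_0,0)$, for $\beta=\beta_0$, is Fredholm of index zero. Let $(\phi,\dot\lambda,\dot\xi)$ be in its kernel. Testing with translations gives $\dot\xi=0$. By Lemma \ref{lem:drops}, $\phi$ is then $\dot\lambda\,\partial_\lambda D_\lambda$ plus a translation. The volume constraint gives $\dot\lambda=0$, and the last constraint gives $\phi=0$. The implicit function theorem applies, in the analytic category if $\beta$ is analytic. The first equality in \eqref{eq:force} is the multiplier rule. The second is \eqref{eq:firstvar} below with constant horizontal $X$.
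\end{proof}

Fix $\varrho\in C_c^\infty(\R^{d+1},\R^d)$ equal to $x'$ near $\overline D$. If $E$ is close in $L^1$ to $D+z$, there is a unique $a=a(E)\in\partial\Omega$ near $z$ with $\int_E\varrho(x-a)\,dx=0$. For two such sets close to each other, $|a(E)-a(E')|\le C|E\Delta E'|$.

\subsection{First variation and its consequences}
Let $E$ be a regular droplet. Cutting off $Z$ with balls for which $\sum r^{d-1}$ is small, we obtain $\int_M\dv_\nu X=\int_MHX\cdot\nu+\int_\Gamma X\cdot\mathrm{co}$ for $X\in C^1$. Here the outer conormal satisfies $\mathrm{co}_{d+1}=-\sqrt{1-\beta^2}$, and $\cH^{d-1}(\Gamma)<\infty$ follows by first taking $X=e_{d+1}$. For admissible $X$ this becomes
\begin{equation}\label{eq:firstvar}
\int_M\dv_\nu X+\int_{\Tr E}\dv'(\beta X')=\int_MH\,X\cdot\nu .
\end{equation}
The choice $X=\phi e_{d+1}$ and the Michael--Simon inequality (\cite{MS73}, \cite[Section 7]{A72}; compare \cite{JZ25}) give, for Lipschitz $\phi\ge0$,
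\begin{equation}\label{eq:MS}
\int_\Gamma\phi+\|\phi\|_{L^{d/(d-1)}(M)}\le C\int_M\big(|\nabla\phi|+|H|\phi\big).
\end{equation}

\begin{lemma}\label{lem:basic}
Let $E$ be a regular droplet.
\begin{itemize}
\item[(i)] If $|E|\ge m_0/2$ and $\cF(E)\le K$, then $|\lambda|\le C(1+\delta(E,\lambda))$.
\item[(ii)] Let $|\lambda-g|\le K$ on $M$ and $\delta\ge\delta(E,\lambda)$. If $\rho$ is $1$-Lipschitz and $\cH^d(M\cap\{\rho<0\})>\delta^2$, then $\cH^d(M\cap\{\rho<r\})\ge cr^d$ for $0<r<1$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) By the isoperimetric inequality in unit cubes, some unit cube contains volume at least $c$ of $E$. Use \eqref{eq:firstvar} with $X=\phi(x_1)e_1$, where $|\phi|\le2$, $0\le\phi'\le1$, and $\phi'=1$ on that cube. The term $\lambda\int_E\phi'$ equals a sum of terms bounded by $C(1+\delta)$.

(ii) Let $A(r):=\cH^d(M\cap\{\rho<r\})$. By \eqref{eq:MS}, $A^{(d-1)/d}\le C(A'+KA+\delta\sqrt A)\le C(A'+A)$ for a.e.\ $r>0$. Hence $(A^{1/d})'\ge c$ as long as $A\le c$.
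\end{proof}

\subsection{Minimizers at discrete time steps}
Write $E^{(k)}:=E^h_{kh}$ and $\cE_k:=\cF(E^{(k)})+h^{-1/2}\big||E^{(k)}|-m_0\big|$. In the next proposition, $c$ and $C$ depend only on $d,\kappa,G,m_0$ and upper bounds for $\|\nabla\beta\|_\infty$ and $\cF(E_0)$.

\begin{proposition}\label{prop:discrete}
For small $h$, approximate flat flows exist, and the following hold for $k\ge1$.
\begin{itemize}
\item[(i)] $E^{(k)}$ is a regular droplet with $H+g-\lambda_k=-h^{-1}\sd_{E^{(k-1)}}$ for some $\lambda_k\in\R$. Put $\delta_k:=\delta(E^{(k)},\lambda_k)$. If $\delta_k\le1$, then $|E^{(k)}|=m_0$.
\item[(ii)] We have $|\sd_{E^{(k-1)}}|\le C\sqrt h$ on $E^{(k)}\Delta E^{(k-1)}$, and
\begin{equation}\label{eq:dissipation}
h\delta_k^2\le C(\cE_{k-1}-\cE_k),\qquad|E^{(k+1)}\Delta E^{(k)}|^2\le Ch(\cE_k-\cE_{k+1}).
\end{equation}
\item[(iii)] We have $\sup_{E^{(k)}}g\le(1+Gh)^{-k}\sup_{E_0}g+C$. The sets with $kh\le T$ lie in a ball independent of $h$. In particular, flat flows exist.
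\end{itemize}
\end{proposition}
\begin{proof}
Put $E=E^{(k)}$ and $F=E^{(k-1)}$. If $F\subset\{g\le h^{-1/2}\}$, cutting a competitor at this level lowers $\cF^h$, also when $g$ is replaced by $\min\{g,h^{-1/2}\}$. By induction we may make this replacement. Gravity and volume penalty together are then $2h^{-1/2}$-Lipschitz in $L^1$. Such a bound is all that the existence, $L^\infty$, density and $L^1$ estimates of \cite[Sections 3.1--3.2]{J25} use of the penalty, so they hold with new constants. They give a bounded minimizer, the first claim of (ii), the bounds
\[
\min\{|B_r\cap E|,|B_r\setminus E|\}\ge cr^{d+1},\qquad P(E,B_r)\le Cr^d\qquad(r<c\sqrt h)
\]
for balls centered on $\partial E$, and, if $k\ge2$, $|E\Delta F|\le Cl+l^{-1}\int_{E\Delta F}|\sd_F|$ for $l<c\sqrt h$.

The Euler--Lagrange equation is as in \cite[Section 3.3]{J25}, with $|\lambda_k|=h^{-1/2}$ if $|E|\ne m_0$. By \cite[Theorem 1.10]{DePM15} and interior regularity, $M$ is a $C^{1,1/2}$ hypersurface with boundary satisfying Young's law outside a closed $\cH^{d-1}$-null set. Its mean curvature is Lipschitz, so Schauder theory for conormal problems \cite{L13} makes it $C^2$ up to the boundary. With Lemma \ref{lem:basic}(i), this proves (i).

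Minimality gives $\int_{E\Delta F}|\sd_F|\le h(\cE_{k-1}-\cE_k)$. For $x\in M$ with $\rho:=|\sd_F(x)|>0$, the density bounds in $B:=B_{c\rho}(x)$ give $\int_{M\cap B}\sd_F^2\le C\rho^{d+2}\le C\int_{B\cap(E\Delta F)}|\sd_F|$. The Besicovitch covering theorem yields the first inequality in \eqref{eq:dissipation}. The choice $l=c\,(h(\cE_{k-1}-\cE_k))^{1/2}$ yields the second.

For (iii), let $\beta_*:=\inf\beta$. Let $\nu_0$ be $e_{d+1}$ or a unit vector with last component $-\beta_*$. Intersecting with a half space $\{x\cdot\nu_0<s\}$ does not increase $C_\beta$. In the second case this follows from $\beta\ge\beta_*$ and the divergence theorem, because $1+\beta_*\nu_{d+1}\ge\nu\cdot(\nu_0+\beta_*e_{d+1})$, with equality at $\nu=\nu_0$, and the last vector is horizontal. Let $\rho_k:=\sup_{E^{(k)}}x\cdot\nu_0$, so that $\sd_F\ge x\cdot\nu_0-\rho_{k-1}$. Cut off a cap of small volume $\ep$ from $E$ and restore the volume near a regular point elsewhere, at the cost $\lambda_k\ep+o(\ep)$. Minimality gives $\rho_k\le\rho_{k-1}+h\lambda_k$, and $(1+Gh)\rho_k\le\rho_{k-1}+h\lambda_k$ if $\nu_0=e_{d+1}$. Since $|\lambda_k|\le C(1+\delta_k^2)$ and $\sum h\delta_k^2\le C$, the two bounds follow. Flat flows now exist by \eqref{eq:dissipation} and compactness, as in \cite[Section 3.4]{J25}.
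\end{proof}

Given a flat flow, let $\cE^h(t)$ and $\delta^h(t)$ be the piecewise constant interpolations of $\cE_k$ and $\delta_k$. By Helly's theorem we may assume that $\cE^h(t)\to\cE(t)$ for all $t$. The function $\cE$ decreases to a limit $\cE_\infty$, and $\cF(E_t)\le\cE(t)$. By \eqref{eq:dissipation}, for $0<s<t$,
\begin{equation}\label{eq:limitdiss}
\limsup_{h\to0}\int_s^t(\delta^h)^2\le C\big(\cE(s)-\cE(t)\big),\qquad|E_t\Delta E_s|^2\le C(t-s)\big(\cE(s)-\cE(t)\big),
\end{equation}
the first inequality holding when $\cE$ is continuous at $s$.

\begin{lemma}\label{lem:converge}
Suppose that there are a finite set $\cC'\subset\R$, an exponent $p\in(1,2)$ and a time $T$ such that $\dist(\cE_k,\cC')\le C\delta_k^p$ for $kh\ge T$ and small $h$. Then there is a set $E_\infty$ with $|E_t\Delta E_\infty|\le Ct^{-\frac{p-1}{2-p}}$ for $t\ge1$. Moreover, $E_\infty$ is the $L^1$-limit of a sequence of steps with $h\to0$, $kh\to\infty$, $\delta_k\to0$ and $\cE_k\to\cE_\infty$.
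\end{lemma}
\begin{proof}
By \eqref{eq:limitdiss}, $\dist(\cE,\cC')^{2/p}$ is integrable, so $\cE_\infty\in\cC'$. For large $t$, the function $y:=\cE-\cE_\infty$ then satisfies $t\,y(2t)^{2/p}\le Cy(t)$. Iteration gives $y(t)\le Ct^{-p/(2-p)}$. Hence $|E_s\Delta E_t|\le Ct^{-(p-1)/(2-p)}$ for $s\in[t,2t]$, and we sum over dyadic intervals. The last claim follows by applying \eqref{eq:dissipation} on the time intervals $[j,j+1]$ and taking a diagonal sequence.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:static}}
We use the next two propositions, whose proofs are postponed.

\begin{proposition}\label{prop:compact}
Let $\beta_j\to\beta_0$ in $C^1(\R^d)$. Let $E_j$ be regular droplets for $\beta_j$ that satisfy \eqref{eq:class}, and let $\delta(E_j,\lambda_j)\to0$. Along a subsequence, $\lambda_j\to\lambda>0$, and there are finitely many sequences of points $z_j^\ell$, with mutual distances tending to infinity, such that:
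\begin{itemize}
\item[(i)] $E_j-z_j^\ell$ converges in $L^1_{loc}$ to a configuration $U^\ell$ with multiplier $\lambda$. Either $z^\ell_j\in\partial\Omega$ and the traces converge weakly, or $G=0$, the height of $z_j^\ell$ diverges, and $U^\ell$ is a union of disjoint balls in $\R^{d+1}$.
\item[(ii)] $\sum_\ell|U^\ell|=m_0$ and $\cF(E_j)\to\sum_\ell\cF(U^\ell)$.
\item[(iii)] For each $\ep>0$, the area of the part of $M_j$ at distance more than $\ep$ from the free boundaries of the sets $U^\ell+z_j^\ell$ tends to zero.
\end{itemize}
\end{proposition}

\begin{remark}\label{rmk:min}
For constant $\beta$, minimizers of $\cF$ at volume $m_0$ exist, are bounded, and have horizontal sections that are balls centered on one vertical axis; for $G=0$ they are caps \cite[Section 19.4]{M12}. They are regular droplets of zero deficit. By Proposition \ref{prop:compact} each is a single sessile drop. Thus $F_0=\min\cF$, and only translates of $D$ attain it.
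\end{remark}

\begin{proposition}\label{prop:local}
In the situation of Proposition \ref{prop:compact}, let $\delta_j\ge\delta(E_j,\lambda_j)$ be positive numbers tending to zero. The following hold for large $j$, with $C$ independent of $j$.
\begin{itemize}
\item[(i)] If $\beta_j\equiv\beta_0$, then \eqref{eq:static} holds for $E_j$, with $\delta_j$ in place of the deficit and with translates of the limit drops. If all $U^\ell$ are separated, it holds with $p=2$.
\item[(ii)] If $\beta_j\to\beta_0$ in $C^4$ and the limit is the single drop $D$, then, with $a=a(E_j)$ and with $D^a,\Psi$ defined by $\beta_j$,
\begin{equation}\label{eq:reduction}
|E_j\Delta D^a|+|\nabla\Psi(a)|+|\cF(E_j)-\Psi(a)|^{1/2}\le C\delta_j .
\end{equation}
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:static}]
Suppose that $(E_j,\lambda_j)$ violates the conclusion with $C=j$. Comparing with $D$ shows that the deficits tend to zero. If a deficit vanishes, replace it by a positive number so small that the conclusion still fails. Propositions \ref{prop:compact} and \ref{prop:local}(i) give a contradiction.
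\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:discrete}, the steps with $\delta_k\le1$ satisfy \eqref{eq:class} with a fixed $K$. Theorem \ref{thm:static} gives $\dist(\cE_k,\cC)\le C\delta_k^p$ for these steps, and for the others this is trivial. As the energies are bounded, only a finite part of $\cC$ matters. Lemma \ref{lem:converge} gives $E_\infty$ and the algebraic rates. By Proposition \ref{prop:compact}, $E_\infty$ is a configuration of energy $\cE_\infty$. Lower semicontinuity and $\cF(E_t)\le\cE(t)$ give the convergence of the energies.

Let $E_\infty$ be separated. Arguing by contradiction with Proposition \ref{prop:local}(i), we find $\ep>0$ such that $|\cF(E)-\cE_\infty|\le C\delta(E,\lambda)^2$ whenever $E$ satisfies \eqref{eq:class} and $|E\Delta E_\infty|<\ep$. Hence $y(t):=\cE(t)-\cE_\infty\le C\liminf_h\delta^h(t)^2$ for large $t$. Fatou's lemma and \eqref{eq:limitdiss} give $y(t+1)\le C(y(t)-y(t+1))$. So $y$ decays exponentially, and by \eqref{eq:limitdiss} so does $|E_t\Delta E_\infty|$.
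\end{proof}

\section{Exit functions}\label{sec:exit}
We use two families of rays $\Xi:N\times\R\to\R^{d+1}$.
\begin{itemize}
\item[(P)] $\Xi(y,s)=y+se$. Either $e$ is a horizontal unit vector and $N=e^\perp\cap\overline\Omega$, or $e=\pm e_{d+1}$ and $N=e^\perp$.
\item[(R)] $\Xi(y,s)=a+\ee^sy$. Either $N=\mathbb S^d$, or $a\in\partial\Omega$ and $N$ is the closed upper hemisphere.
\end{itemize}
If $\partial N\neq\emptyset$, its inner conormal is $n=e_{d+1}$. Put $A(\bp):=\sqrt{1+|\bp|^2}$, $T:=\nabla A$, and $\cM u:=-\dv T(\nabla u)$ on $N$. For $u\in C^2$, the boundary of $\Xi(\{s<u\})$ satisfies
\[
\cM u=H\ \text{ in (P)},\qquad\cM u=\ee^uH-\frac d{A(\nabla u)}\ \text{ in (R)},\qquad T(\nabla u)\cdot n=-\nu_{d+1}\ \text{ on }\partial N .
\]

Let $E$ be a regular droplet. Fix functions $s_0<s_1$ on $N$, the \emph{start} and the \emph{lid}, such that the segments $\Xi(y,[s_0,s_1])$ lie in $\overline\Omega$. The start is smooth. The lid is smooth or, if $\partial N=\emptyset$, locally the minimum of two smooth functions that agree on a null set. We require that the lid meets $M$ in an $\cH^d$-null set and, if $\partial N\ne\emptyset$, meets $\Gamma$ in an $\cH^{d-1}$-null set. Let $\cA$ be the relatively open set of those $y$ whose segment starts in $\overline E\setminus M$ and misses $Z$. The \emph{exit function} is
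\[
u(y):=\min\{s\in[s_0(y),s_1(y)]:\ \Xi(y,s)\in M\text{ or }s=s_1(y)\},\qquad y\in\cA .
\]
It is lower semicontinuous. By the area formula on $M$ and on $\Gamma$, almost all segments are transversal to $M$. So $u$ is $C^2$ on a relatively open set $O$ of full measure in $\cA$ and in $\cA\cap\partial N$. Below, $\nabla u$ and $\cM u$ are the pointwise values on $O$.

For $w\in C^2$ put $B_w(\bp):=A(\nabla w+\bp)-A(\nabla w)-T(\nabla w)\cdot\bp$. This function is convex and $2$-Lipschitz. It is comparable to $B:=A-1$, with constants depending on $|\nabla w|$. We extend both to measures by their recession functions.

\begin{proposition}\label{prop:exit}
On Lipschitz functions with compact support in $\cA$, the functional
\[
\mu(\phi):=\int_N\big(T(\nabla u)\cdot\nabla\phi-\phi\,\cM u\big)+\int_{\partial N}\phi\,T(\nabla u)\cdot n
\]
is a nonnegative measure. Let $w\in C^2$, $t>0$, $\gamma:=\max\{-t,\min\{u-w,t\}\}$ and $J:=T(\nabla u)-T(\nabla w)$. Then $\gamma\in BV_{loc}(\cA)$ and, for $\phi\ge0$,
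\begin{equation}\label{eq:star}
\int_N\phi\,B_w(D\gamma)\le t\mu(\phi)+\int_N\gamma\big(\phi(\cM u-\cM w)-J\cdot\nabla\phi\big)-\int_{\partial N}\phi\gamma\,J\cdot n .
\end{equation}
\end{proposition}
\begin{proof}
Both claims are linear in $\phi$. So we may work in a small compact chart $N'\subset\cA$, which is a ball or a half ball in $\{y_d\ge0\}$, with almost Euclidean metric. Constants in this proof may depend on $E$ and $N'$.

Suppose that a smooth function touches $u$ from below at $\bar y$. If the exit point is not on the lid, then $M$ is transversal to the ray there. Otherwise $M$ would contain a curve tangent to the ray, and this curve would pass below the touching graph. Thus in all cases there is a $C^2$ function $u^\sharp\ge u$ near $\bar y$, describing a sheet of $M$ or of the lid, with $u^\sharp(\bar y)=u(\bar y)$. These sheets have uniformly bounded second fundamental forms. By Young's law there is $\beta'\in(0,1)$ such that, in Euclidean coordinates, $T(\nabla u^\sharp(\bar y))_d<\beta'$ whenever $\bar y\in\partial N$. At such a point the touching function has the same tangential gradient and no larger normal derivative. So its gradient $\bp$ also satisfies
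\begin{equation}\label{eq:angle}
T(\bp)_d<\beta' .
\end{equation}

Let $k$ be the Legendre transform of $k^*(\bp):=(A(\bp)+\beta'\bp_d)^2$. The function $k^*$ has positive definite Hessian and quadratic growth. Hence $k$ is smooth and $k(z)\ge c|z|^2-C$. If $\bp=-\nabla k(z)$, then $z=\nabla k^*(-\bp)$, so $z_d$ has the sign of $\beta'-T(\bp)_d$. Define the semiconcave function
\[
u_\ep(y):=\min_{\bar y\in N'}\Big\{u(\bar y)+\ep k\Big(\frac{\bar y-y}\ep\Big)\Big\}.
\]
A minimizer satisfies $|\bar y-y|\le C\sqrt\ep$. There $u$ is touched from below by a smooth function with gradient $\bp=-\nabla k((\bar y-y)/\ep)$. If $\bar y\in\partial N$, then $(\bar y-y)_d\le0$, which contradicts \eqref{eq:angle}. So $\bar y$ is an interior point for all $y$ near the support of $\phi$.

Let $u_\ep$ be twice differentiable at an interior point $y$, and put $z=\bar y-y$. The function $u^\sharp(\cdot+z)+\ep k(z/\ep)$ touches $u_\ep$ from above at $y$. A coordinate translation by $z$ changes the mean curvature of a sheet by at most $C|z|$. Therefore, in coordinates,
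\[
\nabla u_\ep(y)=\nabla u^\sharp(\bar y),\qquad\cM u_\ep(y)\ge\cM u^\sharp(\bar y)-C\sqrt\ep .
\]
It follows that $u_\ep\to u$ and $\nabla u_\ep\to\nabla u$ locally uniformly on $O$. Moreover, $m_\ep:=\min\{\cM u_\ep,\cM u\}$ is uniformly bounded and converges to $\cM u$ almost everywhere.

By semiconcavity, $-\dv T(\nabla u_\ep)\ge m_\ep$ in distributions in the interior; to see this, mollify $u_\ep$ and use Fatou's lemma. Test with $\phi\min\{y_d/\tau,1\}$ and let $\tau\to0$. We get
\[
\mu_\ep(\phi):=\int_N\big(T(\nabla u_\ep)\cdot\nabla\phi-\phi\,m_\ep\big)+\int_{\partial N}\phi\,b_\ep\ge0\qquad\text{for }\phi\ge0,
\]
where $b_\ep$ is a weak$^*$ limit of averages of the normal flux. Thus $b_\ep$ is bounded and tends to $T(\nabla u)\cdot n$ on $O\cap\partial N$. So $\mu_\ep(\phi)\to\mu(\phi)$, and $\mu\ge0$.

Let $\gamma_\ep$ be the truncation of $u_\ep-w$. Then $\mu_\ep(\phi\gamma_\ep)\le t\mu_\ep(\phi)$. Subtract from the left side the same expression formed with $w$, which vanishes. By convexity, $B_w(\nabla\gamma_\ep)\le(T(\nabla u_\ep)-T(\nabla w))\cdot\nabla\gamma_\ep$. Letting $\ep\to0$ and using lower semicontinuity gives \eqref{eq:star}.
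\end{proof}

\begin{remark}\label{rmk:cutoff}
Let $S$ be the start surface over a compact part of $N$. The relative boundary of $\cA$ lies in the projection of $(M\cap S)\cup Z$. Cover it by finitely many small balls. For any $\ep>0$ this gives a Lipschitz function $\zeta$, with values in $[0,1]$ and vanishing near the complement of $\cA$, such that
\[
\int|\nabla\zeta|+|\{\zeta<1\}|\le C\big(\cH^{d-1}(M\cap S)+\cH^d(S\setminus E)\big)+\ep .
\]
Also $B_w(D(\zeta\gamma))\le\zeta B_w(D\gamma)+2t|\nabla\zeta|$.
\end{remark}

\section{Proof of Proposition \ref{prop:compact}}\label{sec:compact}
\subsection{Local limits}
By Lemma \ref{lem:basic}(i) we may assume that $\lambda_j\to\lambda$. Put $f_j:=H+g-\lambda_j$ on $M_j$. Consider points $x_j$ with $\liminf\cH^d(M_j\cap B_1(x_j))>0$. If their heights are bounded, translate by $x_j'$. Otherwise $G=0$; we translate by $x_j$, read $\Omega$ as $\R^{d+1}$, and omit all terms on the wall.

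By \eqref{eq:MS}, the $M_j$ have bounded first variation in $\R^{d+1}$. By Allard's compactness theorem \cite[6.4]{A72} they converge to a nonzero integral varifold $V$. Let $\Sigma$ be its support. Lemma \ref{lem:basic}(ii) gives $\|V\|(B_r(x))\ge cr^d$ for $x\in\Sigma$ and $r<1$. So $\Sigma$ is compact and $\cH^d\llcorner\Sigma\le C\|V\|$. The sets $E_j$ converge in $L^1_{loc}$ to a union $U$ of bounded components of $\Omega\setminus\Sigma$.

Fix $R$ with $\Sigma\subset B_{R-1}$, and a cutoff $\eta$ equal to $1$ on $B_R$. On compact sets outside $B_{R-1}$ the area, the volume, and hence the wetted area of $E_j$ tend to zero. So \eqref{eq:firstvar} gives, for admissible $X$,
\begin{equation}\label{eq:limitvar}
\int_{M_j}\eta\,\dv_\nu X+\beta_0\int_{\Tr E_j}\eta\,\dv'X'\longrightarrow\int_U\dv\big((\lambda-g)X\big).
\end{equation}
In particular, for $X=x$,
\begin{equation}\label{eq:minkowski}
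d\int_{M_j}\eta\,(1+\beta_0\nu_{d+1})\longrightarrow\int_U\dv\big((\lambda-g)x\big).
\end{equation}

\begin{lemma}\label{lem:positive}
We have $U\ne\emptyset$, $\lambda>0$, and $g<\lambda$ on $\Sigma$.
\end{lemma}
\begin{proof}
The limit in \eqref{eq:minkowski} is positive. This gives $U\ne\emptyset$ and settles the case $G=0$. Let $G>0$. The field $X=(x_{d+1}-\lambda_+/G)_+^2e_{d+1}$ in \eqref{eq:limitvar} shows that $U\subset\{g\le\lambda_+\}$. So $\lambda>0$, and the mean curvature of $V$ in $\Omega$ is at most $(\lambda-g)_+$ in size.

Suppose that $\Sigma$ meets $\{g\ge\lambda\}$. Put $\phi:=\ep\exp(\sqrt{2G}\,x_1)$, and let $\bar x$ maximize $x_{d+1}+\phi$ on $\Sigma$. For small $\ep$ we have $\bar x\in\Omega$ and $(\lambda-g)_+\le G\phi$ at $\bar x$. The sublevel set of $x_{d+1}+\phi$ through $\bar x$ contains $\Sigma$, and its boundary has mean curvature $2G\phi\,(1+O(\ep^2))$. But a varifold inside a smooth domain cannot touch the boundary at a point where the inward mean curvature of the boundary exceeds a local bound for its own \cite{W10}.
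\end{proof}

\begin{lemma}\label{lem:noholes}
Let $\pi$ be the orthogonal projection along a unit vector $e$, and let $\mathcal O\subset\R^{d+1}$ be open. Then $\cH^d\big(\pi(\Sigma\cap\mathcal O)\setminus\pi(M_j\cap\mathcal O)\big)\to0$.
\end{lemma}
\begin{proof}
We use Allard's strong constancy lemma \cite[Section 1]{A86}. If nonnegative measures $n_j$ on a ball of $\R^d$ converge weakly, and $\nabla n_j=\dv P_j+Q_j$ with measures $P_j,Q_j$ whose total variations tend to zero, then $n_j$ converges locally in total variation to a constant.

Let $\Theta$ be a weak$^*$ limit of the indicators of the complements of $\pi(M_j\cap\mathcal O)$. Almost every $y\in\pi(\Sigma\cap\mathcal O)$ is a Lebesgue point of $\Theta$ and lies under a point $x\in\Sigma\cap\mathcal O$ with two properties: $V$ has a tangent plane transversal to $e$, and the weak limit of the first variation measures of $M_j$ has finite upper $d$-density. Blow up at $x$ along a diagonal sequence. The rescaled surfaces converge to a positive multiple of that plane, their first variations tend to zero, and the rescaled indicators converge weakly$^*$ to $\Theta(y)$.

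Let $n_j$ be the image under $\pi$ of their area measures, cut off away from the plane. Test the first variation with fields orthogonal to $e$ that depend only on $\pi(x)$. This shows that $\dv(Ln_j)=\dv P_j+Q_j$ as above, where $L=\mathrm{id}-\pi\nu_0\otimes\pi\nu_0$ and $\nu_0$ is the normal of the plane. As $L$ is invertible, $n_j$ converges in total variation to a positive constant. Hence $\Theta(y)=0$.
\end{proof}

\subsection{The chord inequality}
Fix a horizontal unit vector $e$. For $x\in\overline{E_j}\setminus M_j$, let $x^\pm$ be the first points of $M_j$ in the directions $\pm e$. Put $\ell:=|x^+-x^-|$ and $\nu^\pm:=\nu(x^\pm)$, and let $\tau^\pm$ be the component of $\nu^\pm$ orthogonal to $e$. Apply Proposition \ref{prop:exit} in the directions $\pm e$, with start $\{x\cdot e=s\}$ and a lid beyond $E_j$, on the lines that miss $Z$. This gives measures $\mu^\pm_{j,s}$. Put $\mu_j^\pm:=\int\mu^\pm_{j,s}\,ds$.

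\begin{lemma}\label{lem:chord}
On $U$, the points $x^\pm$ converge in measure to the first points of $\Sigma$ in the directions $\pm e$. Moreover $\mu_j^\pm(\eta)\to0$, and $\tau^+-\tau^-\to0$ in measure on $U$.
\end{lemma}
\begin{proof}
The area of $M_j$ tends to zero on compact subsets of $U$, so rays do not exit earlier in the limit. By Lemma \ref{lem:noholes} they do not exit later.

Define on $E_j$ the field
\[
Y:=\tau^++\frac{2|\nu^+\cdot e|}\ell\Big(x-\frac{x^++x^-}2\Big).
\]
Then $|Y|\le1$. At $x^+$ it equals $\nu^+$, and at $x^-$ it equals the reflection $R_e\nu^+$ of $\nu^+$ in $e^\perp$. Since $\tau^+=-T(\nabla u)$, integration by parts along the chords gives
\[
\mu_j^+(\phi)+\int_{E_j}\Big(H(x^+)+\frac{2|\nu^+\cdot e|}\ell\Big)\phi=-\int_{E_j}Y\cdot\nabla\phi+\int_{\Tr E_j}\beta_j(x^+)\phi
\]
for Lipschitz $\phi$ vanishing near $M_j$ and near the lines through $Z$.

Take $\phi=\eta\,\zeta\min\{(\dist(\cdot,M_j)/r-1)_+,1\}$. Here $\zeta(y)$ cuts off the lines through $Z$, and $\int|\nabla\zeta|$ is arbitrarily small. Let $r\to0$ and then $\zeta\to1$. On lines transversal to $M_j$, the field $Y$ is continuous up to $M_j$. Elsewhere we use $|Y|\le1$. If $M_j^-$ denotes the set of backward endpoints on transversal lines, we obtain
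\begin{multline}\label{eq:chord}
\mu_j^+(\eta)+\int_{M_j^-}\eta\,(1-\nu^-\cdot R_e\nu^+)+\int_{E_j}\eta\Big(H(x^+)+\frac{2|\nu^+\cdot e|}\ell\Big)\\
\le\int_{M_j}\eta+\int_{\Tr E_j}\beta_j(x^+)\eta+\int_{E_j}|\nabla\eta| .
\end{multline}

Average \eqref{eq:chord} with the same inequality for $-e$. As $e$ is horizontal, $H(x^\pm)=\lambda_j-g(x)+f_j(x^\pm)$, and $\int_{E_j}\eta|f_j(x^\pm)|\le C\int_{M_j}|f_j|\to0$. By the area formula,
\[
\int_{E_j}\eta\,\frac{|\nu^+\cdot e|+|\nu^-\cdot e|}\ell\ge\int_{M_j}\eta\,(\nu\cdot e)^2-o(1).
\]
Indeed, $\eta=1$ on the chords contained in $B_R$, and the chords that cross $B_R\setminus B_{R-1}$ cost at most $C|E_j\cap B_R\setminus B_{R-1}|$. So the averaged first two terms of \eqref{eq:chord} are at most
\[
\int_{M_j}\eta\big(1-(\nu\cdot e)^2\big)+\beta_0\int_{\Tr E_j}\eta-\int_U(\lambda-g)+o(1).
\]
This tends to zero by \eqref{eq:limitvar} with $X=(x\cdot e)e$. Finally, $1-\nu^-\cdot R_e\nu^+\ge\frac12|\tau^+-\tau^-|^2$.
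\end{proof}

\subsection{Identification of the limit}
\begin{proof}[Proof of Proposition \ref{prop:compact}]
\emph{Step 1: the limiting exit functions are smooth.} Take a closed cylinder in $U$ with axis parallel to $e$. By Lemma \ref{lem:chord} and the coarea formula, we can choose start levels in it for which the mass of the defect measure tends to zero and the cutoffs $\zeta_j$ of Remark \ref{rmk:cutoff} tend to $1$ in $W^{1,1}$. The exit functions $u_j$ converge in measure to the bounded exit function $u_\infty$ of $\Sigma$.

Let $\mathcal B$ be a small ball in the base. The Dirichlet problem for $\cM w=\lambda-g$ in $\mathcal B$ has a smooth solution for all smooth data, and bounded families of solutions satisfy interior derivative estimates \cite[Chapter 16]{GT}. For such a solution $w$, use \eqref{eq:star} with the test function $\zeta_j\phi$ and with $t>\sup|u_\infty-w|$. In the limit,
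\[
\int\phi\,B_w\big(D(u_\infty-w)\big)\le2\int|u_\infty-w||\nabla\phi|\qquad(0\le\phi\in C^1_c(\mathcal B)).
\]
So $u_\infty\in BV_{loc}$. After shrinking $\mathcal B$, we get $\int_{\mathcal B}B_w(D(u_\infty-w))\le2\int_{\partial\mathcal B}|u_\infty-w|$. Let the data converge boundedly and in $L^1$ to the trace of $u_\infty$. It follows that $u_\infty$ agrees almost everywhere with a smooth solution. Now \eqref{eq:star} with $w=u_\infty$ gives $\nabla u_j\to\nabla u_\infty$ in measure.

\emph{Step 2: rotational symmetry.} Let $U_0$ be a component of $U$. By Step 1 and Lemma \ref{lem:chord}, the limiting exit functions in the directions $\pm e$ have equal gradients. So the midpoints of almost all chords of $U_0$ parallel to $e$ lie in one hyperplane orthogonal to $e$. Hence almost every such line meets $U_0$ in at most one interval, symmetric about this hyperplane. The hyperplane contains the barycenter, and $e$ was any horizontal direction. Therefore, up to a null set, $U_0$ equals
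\[
\widehat U:=\{|x'-\bar x'|<r(x_{d+1}),\ z_1<x_{d+1}<z_2\},
\]
where $(z_1,z_2)$ is the range of heights of $U_0$. By Step 1, $r$ is smooth and positive, and the lateral boundary satisfies $H=\lambda-g$. As $U_0$ is open, $U_0\subset\widehat U$.

For each horizontal $e$, almost every line parallel to $e$ misses $\Sigma\cap\widehat U$. So $V$ has horizontal tangent planes in $\widehat U$, where it is stationary by \eqref{eq:limitvar}. Horizontal test fields show that $\|V\|$ is locally invariant under horizontal translations there. Thus $\Sigma\cap\widehat U$ is a union of full horizontal sections. Since $U_0$ meets every section, there are none, and $U_0=\widehat U$.

\emph{Step 3: flat ends.} As $U_0$ has finite perimeter, $r^d$ has bounded variation, so $r$ has limits at $z_1$ and $z_2$. Suppose that the limit at $z_0\in\{z_1,z_2\}$ is positive. Let $\Delta\subset\Sigma\cup\partial\Omega$ be the open disc that closes $U_0$ there. By Lemma \ref{lem:positive}, $\lambda-g\ge c>0$ near $\Delta$.

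Fix $0\le\phi\in C^1_c(\Delta)$ and a small generic $\ep$. Use vertical rays that leave $U_0$ through $\Delta$. Start them at a distance between $\ep/2$ and $\ep$ from $\Delta$, with cutoffs $\zeta_j\to1$ in $W^{1,1}$. Take as lid the wall if $\Delta\subset\partial\Omega$, and the plane at distance $\ep$ beyond $\Delta$ otherwise. Where a ray ends on the lid, $\nabla u_j=0$ and $\cM u_j=0$. Elsewhere $|T(\nabla u_j)|=|\nu'|$ and $\cM u_j\ge c+f_j$. By Lemma \ref{lem:noholes}, the second case covers $\Sigma\cap\Delta$ up to a set of vanishing measure. So $\mu(\zeta_j\phi)\ge0$ gives
\[
c\int_{\Sigma\cap\Delta}\phi\le\|\nabla\phi\|_\infty\int_{\{|x_{d+1}-z_0|\le\ep\}}|\nu'|\,d\|V\| .
\]
The right side tends to zero with $\ep$, since $V$ is rectifiable. Thus $\cH^d(\Sigma\cap\Delta)=0$, and so $\Delta\subset\partial\Omega$. Near $\Delta$ the set $\Sigma$ lies in the wall, so the lower density bound gives $\Sigma\cap\Delta=\emptyset$.

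\emph{Step 4: $U_0$ is a drop.} By Step 3, $r\to0$ at the top. Integrating the equation from the top gives the last identity in \eqref{eq:ode}. Hence $\sin\psi\le Hr/d\to0$ there, and $\psi\to0$ because $r$ decreases to zero. So the profile solves the integral equation in the proof of Lemma \ref{lem:drops}, with $H_0=\lambda-Gz_2>0$.

If $r\to0$ at the bottom too, the same identity gives $G|U_0|=0$, and $U_0$ is a ball. Otherwise $U_0$ rests on a disc $\Delta\subset\partial\Omega$ disjoint from $\Sigma$. We may then take the cylinder of Step 1 to be a half cylinder resting on $\Delta$. In the limit,
\[
\int_N\big(T(\nabla u_\infty)\cdot\nabla\phi-(\lambda-g)\phi\big)+\beta_0\int_{\partial N}\phi=0 .
\]
This is Young's law, so $U_0$ is a sessile drop.

\emph{Step 5: nothing is lost.} The set $U$ is now a configuration. By \eqref{eq:firstvar} for each of its drops, the limit in \eqref{eq:minkowski} equals $d\,C_{\beta_0}(U)$. By lower semicontinuity, the weak limit of the measures $(1+\beta_0\nu_{d+1})\cH^d\llcorner M_j$ dominates the corresponding measure of $U$. The total masses agree, so the two measures are equal. Hence $\Sigma$ is the free boundary of $U$, no area concentrates on the wall, and the traces converge weakly.

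Repeat the construction as long as some unit balls, at diverging distance from the previous centers, contain area bounded below. Each repetition produces a drop with multiplier $\lambda$, so the process stops. Cover the remaining region by unit balls $B$ with bounded overlap. By \eqref{eq:MS},
\[
\cH^d(M_j\cap B)\le C\cH^d(M_j\cap B)^{1/d}\int_{M_j\cap2B}(1+|H|).
\]
Summing shows that the remaining area tends to zero. By the isoperimetric inequality, so does the remaining volume.
\end{proof}

\section{Proof of Proposition \ref{prop:local}}\label{sec:local}
We drop the index $j$ from $E,M,\beta$. Constants are independent of $j$, and $o(\cdot)$ refers to $j\to\infty$.

\subsection{The visible part of the droplet}
In case (i), put $\Pi:=\lambda_j-g$ and $\delta:=\delta_j$. The allowed translations of a drop are the horizontal ones if it is sessile, and all translations if it is a ball. For each limit drop choose a point of its free boundary in $\Omega$ that is not a contact point. Let $\varrho_i$ be a smooth extension of the normal, projected onto the allowed translations and multiplied by a cutoff near that point. Then $\int\varrho_i\otimes\nu$, taken over the free boundary, is invertible on the allowed translations. The inverse function theorem gives drops $D_i$ with multiplier $\lambda_j$, converging to the limit drops, such that
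\begin{equation}\label{eq:moments}
\int_{D_i}\varrho_i=\int_E\varrho_i .
\end{equation}
In case (ii) there is one drop, and we put
\begin{gather*}
D_1:=D^a,\qquad\varrho_1:=(1,\varrho(\cdot-a)),\qquad\Pi:=\lambda^a-g+\xi^a\cdot\varrho(\cdot-a),\\
\delta:=\delta_j+C(|\lambda^a-\lambda_j|+|\xi^a|).
\end{gather*}
We count case (ii) as separated. In both cases \eqref{eq:moments} holds, $D_i$ satisfies $H=\Pi$ and Young's law, and $f:=H-\Pi$ satisfies $\|f\|_{L^2(M)}\le\delta\to0$. Let $M_i$ and $\nu_i$ be the free boundary and the normal of $D_i$. By Proposition \ref{prop:compact}(iii) and Lemma \ref{lem:basic}(ii), for each fixed $\ep>0$ and large $j$,
\begin{equation}\label{eq:far}
\cH^d\big(M\cap\{\dist(\cdot,\textstyle\bigcup_iM_i)>\ep\}\big)\le\delta^2 .
\end{equation}

Let $a_i$ be the center of $D_i$ if it is a ball, and the center of its base otherwise; in case (ii) let $a_1=a$. We use the rays (R) from $a_i$, and omit the index $i$ on functions defined on $N$. Write $D_i=\Xi(\{s<w\})$. By \eqref{eq:far}, the relative isoperimetric inequality and the coarea formula, there is a start $s_0=w-\mathrm{const}$, with constant in $(1,2)$, whose cutoff satisfies
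\[
\int_N|\nabla\zeta|+|\{\zeta<1\}|+\int_{\partial N}(1-\zeta)\le C\delta^2 .
\]
The lid is $w+t_0$, replaced by the wall where a ray from the center of a ball reaches the wall first. Fix small discs around the points where limit balls touch the wall, and let $\alpha$ be the area wetted by $E$ in them. Then $\alpha\to0$. We fix $t_0$ generic, and so small that rays from centers of balls reach the wall only in these discs. Let $u$ be the exit function. By \eqref{eq:far} and the $L^1$ convergence, $u-w\to0$ in measure.

For $0<t<t_0$ define
\[
v=v_t:=\zeta\max\{-t,\min\{u-w,t\}\},\qquad S_i:=\Xi(\{s<w+v\}),
\]
\[
\vartheta(t):=\sum_i\big|\{\zeta<1\}\cup\{|u-w|\ge t\}\big|,\qquad q=q(t):=\delta^2+\alpha+\vartheta(t)+\sum_i\int_N\big(B(Dv)+v^2\big).
\]
The quantity $q$ collects the errors of second order. Constants below are independent of $t$. In case (ii) we only use one fixed $t$, and we take $j$ so large that $\|\nabla\beta\|_\infty\le t^2$. The Sobolev and trace inequalities for $v^2$ give
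\begin{equation}\label{eq:sobolev}
\|v^2\|_{L^{d/(d-1)}(N)}+\int_{\partial N}v^2\le Cq .
\end{equation}

Let $N^*$ be the set of $y\in O$ where $\zeta=1$, the ray exits on $M$, $|u-w|<t$ and $|\nabla(u-w)|<t_0$. Then $|N\setminus N^*|+|Dv|(N\setminus N^*)\le Cq$. Over $N^*$, the boundary of $S_i$ is part of $M$ and has the same normal, up to a null set. For small $t_0$ these parts are disjoint for different $i$, since two drops have different normals at a contact point. Let $W$ be the rest of $M$, and let $|W|$ be its area.

Put $\omega:=\chi_E-\sum_i\chi_{S_i}$. Put $\omega_0:=\chi_{\Tr E}-\sum\chi_{\Tr S_i}$, where the sum omits the balls. The divergence theorem for $\sigma e_{d+1}$ gives
\begin{equation}\label{eq:wall}
\int_{\partial\Omega}\omega_0\sigma=\int_W\sigma\nu_{d+1}-\int\omega\,\partial_{d+1}\sigma+O(q\|\sigma\|_\infty).
\end{equation}
Taking $\sigma=\sigma(x')$ shows that $\|\omega_0\|_{L^1}\le|W|+Cq$. Hence $|D\omega|(\R^{d+1})\le C(|W|+q)$. Since $\omega$ is integer valued and tends to zero in $L^1$, the Sobolev inequality gives
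\begin{equation}\label{eq:omega}
\|\omega\|_{L^1}=o(|W|+q).
\end{equation}

\subsection{Balance of forces}
Put $\mu_i[\phi]:=\mu(\ee^{dw}\zeta\phi)$ and $J:=T(\nabla u)-T(\nabla w)$. Subtracting the identity satisfied by $w$, we have
\[
\mu_i[\phi]=\int_N\ee^{dw}\big(J\cdot\nabla(\zeta\phi)-\zeta\phi\,\cR\big)+\int_{\partial N}\ee^{dw}\zeta\phi\,J\cdot n,\qquad\cR:=\cM u-\cM w-d\,J\cdot\nabla w .
\]
The weight $\ee^{dw}$ removes from $\cR$ the term linear in the gradient. Indeed, where the ray exits on $M$,
\[
\cR=\ee^uf+\big[\ee^s\Pi\circ\Xi\big]_{s=w}^{s=u}+d\,A(\nabla w)(1-\nu\cdot\nu_i).
\]
Setting $f=0$ on the lid, we obtain
\begin{equation}\label{eq:R}
|\cR|\le C\big(|f|+|u-w|+\min\{|\nabla(u-w)|^2,1\}+\chi_{\{\text{exit on the wall}\}}\big).
\end{equation}
The last set has measure at most $C\alpha$, and $\int_Nf^2\le C\delta^2$. On $\partial N$ we have $J\cdot n=[\beta\circ\Xi]_{s=w}^{s=u}$ at exits on $M$, and $J\cdot n=0$ on the lid. We expand on $N^*$ and use \eqref{eq:sobolev} on $\partial N$, where the set $\{|v|=t\}$ has measure at most $Cq/t^2$. This gives
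\begin{equation}\label{eq:linear}
\mu_i[\phi]=Q_i(v,\phi)-\int_{N^*}\ee^{(d+1)w}f\phi+O(q\|\phi\|_{C^1}),
\end{equation}
where, with the $s$-derivatives taken at $s=w$,
\[
Q_i(v,\phi):=\int_N\ee^{dw}\big(DT(\nabla w)\nabla\phi\cdot Dv-\partial_s(\ee^s\Pi\circ\Xi)\,v\phi\big)+\int_{\partial N}\ee^{dw}\partial_s(\beta\circ\Xi)\,v\phi .
\]
The symmetric form $Q_i$ is the weak form of the linearized equation and Young's law at $D_i$. For a vector field $X$, let $\phi_X:=X\cdot\nu_i/((x-a_i)\cdot\nu_i)$ on $M_i$, seen as a function on $N$. In case (i), Lemma \ref{lem:drops} says that the kernel of $Q_i$ consists of the $\phi_X$ with $X$ an allowed translation.

\begin{lemma}\label{lem:balance}
Let $X$ be admissible, and let $\sigma$ be a function equal to $\dv'(\beta X')$ on $\partial\Omega$, both smooth and supported within bounded distance of the drops. Suppose that $\|X\|_{C^1}$, $\|\sigma\|_\infty$ and $\|\partial_{d+1}\sigma\|_\infty$ are bounded, and that $X$ is bounded in $C^3$ on each layer $\Xi(\{|s-w|\le t\})$. Then
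\begin{equation}\label{eq:balance}
\int_W\big(\dv_\nu X+\sigma\nu_{d+1}\big)+\sum_i\mu_i[\phi_X]=O\big(q+\delta|W|^{1/2}\big)+o(|W|).
\end{equation}
\end{lemma}
\begin{proof}
For a set $S$, let $\cL_X(S)$ be the integral of $\dv_\nu X-\Pi X\cdot\nu$ over its free boundary, plus $\int_{\Tr S}\dv'(\beta X')$. If $D_i$ is a ball, we use the whole boundary of $S_i$ and no trace term. We claim that
\begin{equation}\label{eq:LX}
\cL_X(S_i)=Q_i(v,\phi_X)+O(q).
\end{equation}
Write $\cL_X(S_i)$ as integrals over $N$ and $\partial N$. The integrands are $C^2$ in $(v,\nabla v)$ and of linear growth, and the singular part of $Dv$ contributes $O(q)$. Since $\cL_X(D_i)=0$, Taylor expansion and \eqref{eq:sobolev} show that $\cL_X(S_i)$ is a linear functional of $v$, $Dv$ and the trace of $v$, with continuous coefficients, up to $O(q)$. For smooth $v$, differentiating the classical first variation formula at $v=0$ identifies this functional with $Q_i(v,\phi_X)$. Strict approximation extends the identity to $BV$, which proves \eqref{eq:LX}. For a ball, $X$ need not be admissible.

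By \eqref{eq:firstvar} and $\delta\sqrt q\le q$,
\[
\cL_X(E)=\int_MfX\cdot\nu=\sum_i\int_{N^*}\ee^{(d+1)w}f\phi_X+O\big(q+\delta|W|^{1/2}\big).
\]
On the other hand, the common parts of the boundaries cancel, so
\[
\cL_X(E)-\sum_i\cL_X(S_i)=\int_W\dv_\nu X+\int_{\partial\Omega}\omega_0\sigma-\int\omega\,\dv(\Pi X)+O(q).
\]
Now combine \eqref{eq:wall}, \eqref{eq:omega}, \eqref{eq:linear} and \eqref{eq:LX}. The terms with $f$ cancel.
\end{proof}

\begin{lemma}\label{lem:linear}
We have
\[
|W|+\sum_i\big(\mu_i[1]+\|v\|_{L^1}\big)+\alpha^{\frac{d-1}d}\le C(\delta+q).
\]
In the separated case, $\alpha=0$ and $|W|+\sum_i\mu_i[1]\le Cq$.
\end{lemma}
\begin{proof}
In the separated case let $X=x-a_i$ near $\overline{D_i}$, cut off away from the drops, and let $\sigma=\dv'(\beta X')$ near the drops that wet the wall and $\sigma=0$ near the others. Then $\phi_X=1$, and $\dv_\nu X+\sigma\nu_{d+1}\ge c$ near the drops. So \eqref{eq:balance} and \eqref{eq:far} give the last claim.

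In general, let $X=x-z^\ell_j$ near the $\ell$-th configuration, with $\sigma=\dv'(\beta X')$ if $z_j^\ell\in\partial\Omega$ and $\sigma=0$ otherwise. Then $\phi_X=1+\phi_{a_i-z^\ell_j}$, and $a_i-z_j^\ell$ is an allowed translation. By \eqref{eq:linear}, $\mu_i[\phi_{a_i-z_j^\ell}]=O(\delta+q)$. Hence $|W|+\sum\mu_i[1]\le C(\delta+q)$. As $\mu_i\ge0$, \eqref{eq:linear} now gives
\begin{equation}\label{eq:Qbound}
|Q_i(v,\phi)|\le C(\delta+q)\|\phi\|_{C^1}.
\end{equation}

Let $\hat\varrho:=\ee^{(d+1)w}\varrho_i\circ\Xi(\cdot,w)$. By \eqref{eq:moments}, $\int_Nv\hat\varrho=O(q+\|\omega\|_{L^1})$. Given $F\in L^\infty(N)$ and a vector $\mathbf c$, there are a function $\phi$ and a vector $\mathbf c'$ with
\begin{equation}\label{eq:dual}
Q_i(\,\cdot\,,\phi)=\int_N(F+\mathbf c'\cdot\hat\varrho)\,(\cdot),\qquad\int_N\phi\hat\varrho=\mathbf c,\qquad\|\phi\|_{C^1}+|\mathbf c'|\le C(\|F\|_\infty+|\mathbf c|).
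\end{equation}
This follows from $W^{2,2d}$ estimates for the conormal problem and the Fredholm alternative, because the homogeneous problem at the limit drop has only the zero solution. In case (i), testing with translations gives $\mathbf c'=0$, and then $\phi=0$ by Lemma \ref{lem:drops}. In case (ii) this was shown in the proof of Lemma \ref{lem:tilted}. The choice $F=\operatorname{sign}v$, $\mathbf c=0$ gives the bound for $\|v\|_{L^1}$.

Finally, suppose that the $i$-th limit drop is a ball touching the wall. Let $X=\eta e_{d+1}$, where $\eta=1$ on the corresponding disc and $\eta$ vanishes near the other drops. By the first variation formula, \eqref{eq:LX} and \eqref{eq:Qbound},
\[
\sqrt{1-\beta_0^2}\int_\Gamma\eta=-\cL_X(S_i)+O(\delta+|W|+q)\le C(\delta+q).
\]
The relative isoperimetric inequality in the disc gives the bound for $\alpha$.
\end{proof}

\subsection{Superlinear estimates}
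Use \eqref{eq:star} with $\phi=\ee^{dw}\zeta$, together with Remark \ref{rmk:cutoff}. We obtain
\begin{equation}\label{eq:cacc}
c\int_NB(Dv_t)\le t\mu_i[1]+C\int_N|v_t||\cR|+Ct\delta^2+C\int_{\partial N}|v_t||J\cdot n| .
\end{equation}
The last term vanishes in case (i). In case (ii) it is at most $Ct^{-1}\|\nabla\beta\|_\infty q\le Ctq$.

Let $t\le t_1<t_0$, with $t=t_1$ in case (ii). By \eqref{eq:R} and Lemma \ref{lem:linear} at the level $t_1$, we have $\int\zeta|\cR|\le C(\delta+q(t_1))$. Therefore
\begin{equation}\label{eq:levels}
\int_N\big(B(Dv_t)+v_t^2\big)\le Ct\big(\delta+q(t_1)\big),
\end{equation}
with $C$ independent of $t_1$. For fixed $t_1$ we have $\vartheta(t_1)\to0$, so H\"older's inequality and \eqref{eq:sobolev} give $\vartheta(t_1)\le C\delta^2+o(q(t_1))$. Also $\alpha=o(\delta+q(t_1))$. We fix $t_1$ small and absorb, obtaining
\begin{equation}\label{eq:qlinear}
q(t_1)+\sum_i\big(\mu_i[1]+\|v_{t_1}\|_{L^1}\big)\le C\delta,\qquad\alpha\le C\delta^{\frac d{d-1}} .
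\end{equation}

\begin{lemma}\label{lem:super}
In the separated case, $|W|+q\le C\delta^2$ for $t=t_1$. In general, $|W|+q\le C\delta^p$ for $t=\delta^{p-1}$.
\end{lemma}
\begin{proof}
\emph{The separated case.} By \eqref{eq:R}, $\int|v||\cR|\le C(\delta^2+\|v\|_{L^2}^2+t_1q)$. As $\mu_i[1]\le Cq$, the inequality \eqref{eq:cacc} gives $q\le C\delta^2+C\sum\|v\|_{L^2}^2$ if $t_1$ was chosen small enough. By interpolation, \eqref{eq:sobolev} and \eqref{eq:qlinear}, we have $\|v\|_{L^2}^2\le\ep q+C_\ep\delta^2$ for every $\ep>0$. So $q\le C\delta^2$, and Lemma \ref{lem:linear} bounds $|W|$.

\emph{The bound for $q$ in general.} We are now in case (i). By \eqref{eq:qlinear}, $\vartheta(t)\le C\delta/t$. So, for $C\delta\le t\le t_1/2$, the function $(|v_{2t}|-t)_+$ vanishes on half of $N$. Apply the Sobolev--Poincar\'e inequality to it. Using \eqref{eq:levels}, $|\bp|\le C(B(\bp)+B(\bp)^{1/2})$ and $p\le\frac d{d-1}$, we get
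\[
\vartheta(2t)^{1/p}\le C\delta+C\big(\delta\vartheta(t)/t\big)^{1/2}.
\]
For $t\le\delta^{p-1}$ we have $\delta\le(\delta/t)^{1/(2-p)}$. So a bound $\vartheta(t)\le\Lambda(\delta/t)^{p/(2-p)}$ with $\Lambda\ge1$ implies the same bound at $2t$ with $C\Lambda^{p/2}$ in place of $\Lambda$. Since $p<2$, a large $\Lambda$ is preserved. The bound is trivial for $t\le2C\delta$, so it holds up to $t=\delta^{p-1}$, where it reads $\vartheta\le C\delta^p$. With \eqref{eq:levels} and \eqref{eq:qlinear}, this gives $q\le C\delta^p$.

\emph{The bound for $|W|$.} Let $t=\delta^{p-1}$. We construct $X$ and $\sigma$ as in Lemma \ref{lem:balance} such that
\begin{equation}\label{eq:field}
\begin{cases}
\dv_\nu X+\sigma\nu_{d+1}\ge c&\text{for all unit }\nu,\text{ in a fixed neighborhood of }\bigcup_iM_i,\\
X\cdot\nu_i\ge-Ct&\text{on each }M_i .
\end{cases}
\end{equation}
Then $\mu_i[\phi_X]\ge-Ct\delta=-C\delta^p$, and \eqref{eq:balance} and \eqref{eq:far} give $|W|\le C\delta^p$. We call the first expression in \eqref{eq:field} the \emph{density}. We take $X=X_0+\Lambda_1X_1+\Lambda_2X_2$, and add the functions $\sigma$ likewise.

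The field $X_0$ handles the contact points. Near a contact of two limit drops there are a point $\bar x$, a unit vector $e$ and a small $\tau\in\R$ such that the two drops $D_i$ lie in $\{\pm(x-\bar x)\cdot e\ge\tau\}$ and contain $\bar x\pm\tau_+e$ in their closures. For two sessile drops, $e$ is horizontal and $\bar x$ is midway between the axes, at the height where the drops are widest. Otherwise $\bar x$ is midway between the centers of two spheres. For a ball touching the wall, let $\bar x\in\partial\Omega$ be the point below its center, let $e=e_{d+1}$, and use only the sign $+$. The layers $\Xi(\{|s-w|\le t\})$ lie within distance $C_0t$ of the drops. If $\tau\le2C_0t$, let $k=0$. Otherwise let $k$ be smooth and odd, with $0\le k'\le1$ and $k=\tau-2C_0t$ on $[\tau-C_0t,\infty)$. With a fixed cutoff $\eta$ equal to $1$ near the contact point, put
\[
X_0:=\eta\,\big(x-\bar x-k((x-\bar x)\cdot e)\,e\big),
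\]
and sum over the contact points. On each layer, $X_0=\eta\,(x-x_i)$ with $\dist(x_i,D_i)\le2C_0t$. So $X_0$ is bounded in $C^3$ there, and $X_0\cdot\nu_i\ge-Ct$ by convexity. Take $\sigma=0$ for a contact in $\Omega$, and $\sigma=\beta_0\dv'X_0'$ for a contact on the wall. In the latter case $\bar x\in\partial\Omega$ and $e$ is horizontal or vertical, so $X_0$ is admissible and $\partial_{d+1}\sigma$ is bounded. Where $\eta=1$ we have $\dv_\nu X_0=d-k'(1-(\nu\cdot e)^2)\ge d-1$ and $|\sigma\nu_{d+1}|\le|\beta_0|\dv_\nu X_0$. For vertical $e$ the last inequality uses $d|\nu_{d+1}|\le d-1+\nu_{d+1}^2$. So the density of $X_0$ is at least $c$ near the contact points, and it is bounded everywhere.

The field $X_1$ handles the contact lines. Let $\pi_i$ be the nearest point projection onto the contact line of a sessile drop $D_i$. Put $X_1:=\sum\eta_i\,(x-\pi_i(x))$ and $\sigma=\beta_0\dv'X_1'$. The cutoff $\eta_i$ is supported near this line and away from the other drops, and equals $1$ on the part of the line not yet handled. By convexity, $X_1\cdot\nu_i\ge0$. On the line, $DX_1$ is $\eta_i$ times the projection onto its normal plane, so the density is at least $(1-|\beta_0|)\eta_i$. For large $\Lambda_1$, the density of $X_0+\Lambda_1X_1$ is thus at least $c$ near all contact points and contact lines.

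What remains of $M_i$ is a compact set away from the wall and from the other drops. Choose $\eta\ge0$ on $M_i$, equal to $1$ on this set and still supported away from them. Choose a similar $\tilde\eta\ge0$ equal to $1$ on the support of $\eta$. Extend $\eta$, $\tilde\eta$ and $\nu_i$ along normals. Near $M_i$ let $X_2:=(\eta^2+\Lambda\tilde\eta\,\sd_{D_i})\nu_i$, cut off farther away, and take $\sigma=0$. Then $X_2\cdot\nu_i\ge0$ on $M_i$. If $\nu^\top$ is the part of $\nu$ tangent to $M_i$, uniform convexity and $d\ge2$ give
\[
\dv_\nu X_2\ge c\eta^2-2\eta|\nabla\eta||\nu^\top|+\Lambda\tilde\eta|\nu^\top|^2\ge\tfrac c2\eta^2\qquad\text{on }M_i
\]
for large $\Lambda$. A large $\Lambda_2$ now gives \eqref{eq:field}. The neighborhoods do not depend on $j$, since $X_1$ and $X_2$ are bounded in $C^3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Take $t$ as in Lemma \ref{lem:super}, and read $p=2$ in the separated case. Let $L(S):=C_\beta(S)-\int_S\Pi$, with the perimeter in place of $C_\beta$ for the sets associated with balls. Cancelling the common parts of the boundaries gives $L(E)-\sum L(S_i)=O(|W|+q)$. Since $D_i$ is critical for $L$, Taylor expansion gives $L(S_i)-L(D_i)=O(q)$. With \eqref{eq:omega} and \eqref{eq:qlinear},
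\begin{equation}\label{eq:final}
\Big|L(E)-\sum_iL(D_i)\Big|\le C\delta^p,\qquad\Big\|\chi_E-\sum_i\chi_{D_i}\Big\|_{L^1}\le C\delta .
\end{equation}

In case (i), the limit drops have total volume $m_0$. So \eqref{eq:final} and Lemma \ref{lem:drops} give $|\lambda_j-\lambda|\le C\delta$. Replace each $D_i$ by the drop of the same kind with multiplier $\lambda$ and the same $a_i$. This changes it by $O(\delta)$ in $L^1$ and, by criticality, changes $L(D_i)$ by $O(\delta^2)$. The volume terms then cancel, and \eqref{eq:static} follows.

In case (ii), \eqref{eq:moments} gives $L(E)-L(D^a)=\cF(E)-\Psi(a)$. By \eqref{eq:force} it remains to show that $\delta\le C\delta_j$. Put $\mathbf z:=(\lambda^a-\lambda_j,\xi^a)$, so that $f=(H+g-\lambda_j)-\mathbf z\cdot\varrho_1$. If $\mathbf z\neq0$, take $\phi$ from \eqref{eq:dual} with $F=0$ and $\mathbf c=\mathbf z/|\mathbf z|$. Then $Q_1(v,\phi)$ and $\mu_1[\phi]$ are $O(\delta^2)$. So \eqref{eq:linear} yields $(1-o(1))|\mathbf z|\le C\delta_j+C\delta^2$, which gives the claim.
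\end{proof}

\section{Proof of Theorem \ref{thm:hetero}}\label{sec:hetero}
We first put Proposition \ref{prop:local}(ii) in a uniform form. If $\beta_j\to\beta_0$ and $\cF(E_j)\le K_0<F_1$ in Proposition \ref{prop:compact}, the limit is the single drop $D$. Arguing by contradiction, for each $K$ we find $\ep_0\in(0,1)$ and $C$ with the following property. If $\|\beta-\beta_0\|_{C^4}\le\ep_0$ and $\cF(E_0)\le K_0$, then every step with $\sup_{E^{(k)}}g\le K$ and $\delta_k\le\ep_0$ satisfies
\begin{equation}\label{eq:uniform}
|E^{(k)}\Delta D^{a^k}|+|\nabla\Psi(a^k)|+|\cE_k-\Psi(a^k)|^{1/2}\le C\delta_k,\qquad a^k:=a(E^{(k)}).
\end{equation}
By Proposition \ref{prop:discrete}(iii), we can fix $K$, independently of $E_0$, so that the height condition holds after a finite time. We can also arrange that it holds from the start if $E_0$ is one of the sets $D^a$.

\begin{proof}[Proof of Theorem \ref{thm:hetero}]
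(i) The function $\Psi$ is analytic and periodic. By the \L ojasiewicz gradient inequality \cite{L65}, its set $\cC'$ of critical values is finite, and $\dist(\Psi,\cC')\le C|\nabla\Psi|^p$ for some $p\in(1,2)$. By \eqref{eq:uniform}, Lemma \ref{lem:converge} applies. Using \eqref{eq:uniform} again, the limit is $D^a$ with $\xi^a=0$. This set is a stationary solution, and it is smooth by Schauder theory.

\medskip
(ii) \emph{Step 1: the substrate.} Let $r$ be the radius of $\Tr D$, and put $L:=1000$. For $0\le x_2\le8r$ define
\[
b(x'):=\eta(x_2)\,\ee^{-1/x_2}\Big(1+\tfrac12\operatorname{Re}\big[(1-iL)^{\frac{d+1}2}\ee^{i(L/x_2-x_1)}\big]\Big)+\Lambda b_1(x_2),
\]
and extend $b$ periodically in $x_2$. Here $\eta=1$ near $0$ and $\eta=0$ for $x_2\ge r/2$. The smooth function $b_1\ge0$ is positive exactly on $(\rho_0/2,4r)$, and $\rho_0,\Lambda$ are chosen below. Then $b$ is smooth and periodic. For $a\in\R^d$ put
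\[
\rho:=a_2+r,\qquad\theta:=L/\rho-a_1,\qquad\Phi(a):=\int_{\Tr D+a}b .
\]
For $\operatorname{Re}z=1$ and $l\in\{0,1\}$, slice by $x_2$ and substitute $1/x_2=1/\rho+s$. Dominated convergence gives, as $\rho\to0^+$,
\[
\int_{(\Tr D+a)\cap\{x_2>0\}}\ee^{-z/x_2-ilx_1}=c_0\,\rho^{d+1}\ee^{-z/\rho-ila_1}\big(z^{-\frac{d+1}2}+o(1)\big),
\]
with $c_0=c_0(d,r)>0$. An additional factor $x_2^{-2}$ in the integrand multiplies the result by $\rho^{-2}$. Hence $\Phi\ge c\rho^{d+1}\ee^{-1/\rho}$ for $0<\rho\le\rho_0$, if $\rho_0$ is small. For large $\Lambda$ such a bound holds for $0<\rho\le3r$.

In this range, Lemma \ref{lem:tilted} places $D^a$ within $C\ep\ee^{-3/(4\rho)}$ of $D+a$. At $\rho=0$ we have $\Psi=F_0$. So \eqref{eq:force} and integration in $a_2$ give
\[
|\nabla\Psi-\ep\nabla\Phi|+|\Psi-F_0-\ep\Phi|\le C\ep^2\ee^{-3/(2\rho)} .
\]
Fix a small $\ep>0$; from now on constants may depend on it. Then $\Psi>F_0$ for $0<\rho\le3r$. For $3r\le\rho\le7r$ we have $b\ge0$ on $\Tr D^a$, so $\Psi\ge F_0$ by Remark \ref{rmk:min}. For $7r\le\rho\le8r$ we have $D^a=D+a$ and $\Psi=F_0$. Thus $\Psi\ge F_0$ everywhere. With $n(\rho):=\ep c_0\rho^{d+1}\ee^{-1/\rho}$, as $\rho\to0^+$,
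\begin{equation}\label{eq:valley}
\begin{gathered}
\Psi-F_0=n\big(1+\tfrac12\cos\theta+o(1)\big),\qquad\partial_1\Psi=n\big(\tfrac12\sin\theta+o(1)\big),\\
\partial_2\Psi=\rho^{-2}n\big(1+\tfrac12\cos\theta+\tfrac L2\sin\theta+o(1)\big).
\end{gathered}
\end{equation}

Call the set where $|\theta-\pi|\le\pi/2$ and $a_1$ is large the \emph{valley}. In it $\rho$ is comparable to $1/a_1$. Put $\cN=\cN(a_1):=n(L/(a_1+\pi))$. For large $a_1$ we have $1/L\le-\cN'/\cN\le2/L$. By \eqref{eq:valley}, in the valley,
\begin{equation}\label{eq:slopes}
\Big|\frac{\Psi-F_0}{\cN}-1-\tfrac12\cos\theta\Big|\le0.02,\qquad|\nabla\Psi|\ge c\,\cN,\qquad|\nabla\Psi|\ge c\rho^{-2}\cN\ \text{ if }|\theta-\pi|\ge0.1 .
\end{equation}

\emph{Step 2: the droplet stays in the valley.} Let $E_0:=D^{a^0}$, where $\theta(a^0)=\pi$ and $a^0_1$ is large. Put $y_k:=\cE_k-F_0$. For fixed $h$ we have $\delta_k\to0$ as $k\to\infty$. So \eqref{eq:uniform}, $\Psi\ge F_0$ and monotonicity give $y_k\ge0$ for all $k$.

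By Proposition \ref{prop:discrete}(ii), each step moves the set by at most $C\sqrt h$ in $L^1$. For $k\ge2$ it also moves it by at most $C(y_{k-1}-y_k)/\delta_k$. Thus the steps with $\delta_k>\ep_0$ move it by at most $Cy_0/\ep_0+C\sqrt h$ in total. Having taken $\ep_0$ small, we see that every $E^{(k)}$ is close to a translate of $D$, so $a^k$ is always defined. We have $|a^k-a^{k-1}|\le C\sqrt h$ and, for $k\ge2$,
\begin{equation}\label{eq:move}
|a^k-a^{k-1}|\le C\frac{y_{k-1}-y_k}{\delta_k},\qquad C\delta_k\ge|\nabla\Psi(a^k)|+\big|y_k-(\Psi(a^k)-F_0)\big|^{1/2}.
\end{equation}

Say that a step in the valley is \emph{on the floor} if $|\theta-\pi|<0.1$ and $0.4\le y_k/\cN\le0.6$. The initial step is on the floor. At every step on the floor, $\cN(a_1^k)\le1.5\,\cN(a^0_1)$, and so $a^k_1\ge a^0_1-L$. At steps in the valley but off the floor, \eqref{eq:slopes} and \eqref{eq:move} give $\delta_k\ge c\min\{\rho^{-2}\cN,\sqrt{\cN}\}=c\rho^{-2}\cN$.

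Fix $T$ and consider steps with $kh\le T$. By \eqref{eq:dissipation}, $|a^k|\le C(T)$, so for small $h$ a single step is negligible compared with $\rho^2$. Consider the steps that follow a step on the floor, until the droplet returns to the floor, leaves the valley, or has moved a distance $1$. During this time $\cN$ changes by a factor at most $\ee^{2/L}$, so $0\le y_k\le0.61\,\cN$. By \eqref{eq:move}, the distance traveled is at most $C\rho^2<1$.

To leave the valley, consecutive steps would have to cross the band $\pi/3\le|\theta-\pi|\le\pi/2$, whose width is at least $c\rho^2$. In this band $\Psi-F_0\ge0.73\,\cN$, so $\delta_k\ge c\sqrt{\cN}$. By \eqref{eq:move}, the distance traveled in it is at most $C\sqrt{\cN}+C\sqrt h$. This is less than its width if $a_1^0$ is large. Hence $a^k$ stays in the valley for $kh\le T$ and small $h$.

\emph{Step 3: the droplet escapes.} Let $\{E_t\}$ be a flat flow starting from $E_0$, and put $a(t):=a(E_t)$. By Step 2, $a(t)$ lies in the valley for all $t$. By \eqref{eq:slopes}, \eqref{eq:move} and \eqref{eq:dissipation},
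\[
\int_0^\infty\cN(a_1(t))^2\,dt<\infty .
\]
The function $\cN$ is positive and decreasing, and $a$ is uniformly continuous by \eqref{eq:limitdiss}. Therefore $a_1(t)\to\infty$. Then $\rho\to0$, so $|D^{a(t)}\Delta(D+a(t))|\to0$. Finally, each interval $[t,t+1]$ contains a step with $\delta_k^2\le C(\cE^h(t)-\cE^h(t+1))$. By \eqref{eq:dissipation}, its squared $L^1$ distance from $E^h_t$ satisfies the same bound. Applying \eqref{eq:uniform} to this step and letting $h\to0$ gives $|E_t\Delta(D+a(t))|\to0$ as $t\to\infty$.
\end{proof}

\end{document}
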